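\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Coulomb gases on Jordan curves]{Coulomb gases on Jordan curves, Fekete points
and the Neumann jump operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a smooth Jordan curve in the plane. We show that the free energy of the
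Coulomb gas of $N$ particles on $\Gamma$ has a complete asymptotic expansion in powers of
$1/N$, for any inverse temperature $\beta$ and any smooth external potential whose
equilibrium measure has a positive density. Previous rigorous results stop at the constant
term. The coefficient of $1/N$ is computed in terms of the Neumann jump operator of
$\Gamma$. In particular, this proves a formula predicted by Etterer and Wiegmann. The
expansion is uniform in the range $N^{-1+\epsilon}\leq\beta\leq\infty$ and its coefficients
are polynomials in the temperature. At zero temperature it yields complete expansions for
the discriminant and the distribution of the Fekete points of $\Gamma$. For real-analytic
curves without external potential the optimally truncated expansion is shown to be
exponentially accurate.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a smooth (i.e. $C^{\infty}$) Jordan curve in $\C$, endowed with a smooth
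real function $V$ and a measure $m$ with a smooth positive density. The \emph{partition
function} of the Coulomb gas of $N$ particles on $\Gamma$, at inverse temperature $\beta>0$,
is the integral
\[
Z_{N}:=\int_{\Gamma^{N}}\prod_{i<j}|z_{i}-z_{j}|^{\beta}
\prod_{i}e^{-\frac{\beta N}{2}V(z_{i})}dm(z_{i}).
\]
It will be convenient to use the temperature
\[
\alpha:=2/\beta
\]
as a parameter. Throughout the paper $V$ is assumed to be \emph{regular}. By this we mean
that there is a probability measure $\mu$ on $\Gamma$, with a smooth positive density, such
that $V(z)-2\int\log|z-z'|d\mu(z')$ is constant on $\Gamma$. Then $\mu$ is the equilibrium
measure of $V$ and we denote its energy by
\[
I:=-\iint\log|z-z'|\,d\mu(z)d\mu(z')+\int Vd\mu.
\]
The basic example is $V=0$, where $\mu$ is the harmonic measure seen from infinity and
$e^{-I}$ is the capacity of $\Gamma$.

Fix a positively oriented parametrization $\gamma:\T:=\R/2\pi\Z\rightarrow\Gamma$ which maps
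$d\theta/2\pi$ to $\mu$. We use it to identify $\Gamma$ with $\T$ and write
\begin{equation}
dm=\left(|\gamma'|e^{G}\right)^{1/\alpha}d\theta,\qquad G=G_{0}+\alpha G_{1},\label{eq:m}
\end{equation}
where $G_{0}$ and $G_{1}$ are smooth real functions, independent of $\alpha$ and $N$. When
$\beta$ is fixed this is no restriction on $m$. The two main examples are the \emph{arc
length measure}, $G=(\alpha-1)\log|\gamma'|$, and the \emph{neutral measure} of \cite{ew},
$G=0$. Denoting by $\bar{G}$ the mean value of $G$ on $\T$, the \emph{normalized partition
function} $R_{N}$ is defined by
\begin{equation}
Z_{N}=(2\pi)^{N}\frac{\Gamma(1+N/\alpha)}{\Gamma(1+1/\alpha)^{N}}\,
e^{(-N^{2}I+N\bar{G})/\alpha}\,R_{N}.\label{eq:def R}
\end{equation}

\subsection{Motivation}

On the unit circle, with $V=G=0$, we have $R_{N}=1$. This is Dyson's integral
\cite{dy,fo}. On a general curve no closed formula is available and one asks for the
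behavior of $R_{N}$ as $N\rightarrow\infty$. For $\beta=2$ this is a version of the strong
Szeg\H{o} problem, studied by Johansson \cite{jo88}. For general $\beta$ the large $N$
expansion was investigated by Wiegmann and Zabrodin \cite{wz}, who derived its constant term
by formal arguments. The convergence of $R_{N}$ was then proved by Courteaut and Johansson
\cite{cj} when $V=0$ and by Johansson and Wolfs \cite{jw} in the presence of an external
potential. At zero temperature the corresponding problem concerns the Fekete points of
$\Gamma$. For analytic curves it goes back to Pommerenke \cite{po}.

The results in \cite{cj,jw} determine $\log Z_{N}$ up to $o(1)$. The subsequent terms were
recently considered by Etterer and Wiegmann \cite{ew}, for $V=0$ and the neutral measure.
Using a field theoretic argument, they predict that
\begin{equation}
\log R_{N}\sim F(\Gamma)+\sum_{k\geq1}\frac{a_{k}(\Gamma)}{N^{k}},\qquad
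a_{1}(\Gamma)=\frac{1-\alpha}{4}\Tr(\Lambda-\Lambda_{0})\label{eq:prediction}
\end{equation}
(see \cite[formulae 1.7 and 3.9]{ew}, where the parameter called $\beta$ is our $1/\alpha$).
Here $\Lambda$ is the \emph{Neumann jump operator} of $\Gamma$. It is the symmetric operator
on functions on $\T$ such that $(u,\Lambda u)$ is the Dirichlet integral of the bounded
harmonic extension of $u$ to $\C\setminus\Gamma$, where $(\cdot,\cdot)$ denotes the scalar
product in $L^{2}(\T,d\theta)$. The corresponding operator on the unit circle is
$\Lambda_{0}=2|\partial_{\theta}|$ and the difference $\Lambda-\Lambda_{0}$ has a smooth
kernel. Both operators kill the constants and all traces and determinants will be taken on
the functions with mean value zero.

\subsection{Main results}

We prove the prediction \eqref{eq:prediction} and extend it to general $V$ and $m$, as well
as to temperatures depending on $N$.

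\subsubsection{General results}

\begin{thm}
\label{thm:main}There are polynomials $f_{k}(\alpha)$ of degree at most $k+2$, depending
only on $\Gamma,V,G_{0}$ and $G_{1}$, with the following property. For any integer $r\geq1$
and any $\epsilon>0$,
\[
\alpha\log R_{N}=\sum_{k=0}^{r-1}\frac{f_{k}(\alpha)}{N^{k}}
+O\left(\frac{(1+\alpha)^{r+2}}{N^{r}}\right)
\]
as $N\rightarrow\infty$, uniformly for $0<\alpha\leq N^{1-\epsilon}$. Moreover, if
$G_{0}=-G_{1}$, as for the arc length measure and the neutral measure, then
\begin{equation}
f_{k}(\alpha)=(-\alpha)^{k+2}f_{k}(1/\alpha).\label{eq:duality}
\end{equation}
\end{thm}

The proof gives a finite recursive procedure for computing each $f_{k}$, together with
complete expansions for all joint moments of smooth linear statistics
(Proposition \ref{prop:expansion}).

\subsubsection{Explicit formulae}

Denote by $e^{i\chi_{+}(\theta)}$ and $e^{i\chi_{-}(\theta)}$ the images of $\gamma(\theta)$
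under Riemann maps from the interior and the exterior of $\Gamma$ to the interior and the
exterior of the unit circle, respectively.

\begin{thm}
\label{thm:explicit}The first two coefficients are given by
\begin{align*}
f_{0}(\alpha) & =\frac{\alpha}{2}\log\det(\Lambda\Lambda_{0}^{-1})+\frac{1}{8\pi}(G,\Lambda G),\\
f_{1}(\alpha) & =(1-\alpha)\left(\frac{\alpha}{4}\Tr(\Lambda-\Lambda_{0})
+\frac{1}{16\pi}(\Lambda G,\Lambda G)\right),
\end{align*}
where
\begin{equation}
\Tr(\Lambda-\Lambda_{0})=\frac{1}{12\pi}\sum_{\pm}\int_{\T}
\left(\Big(\frac{\chi_{\pm}''}{\chi_{\pm}'}\Big)^{2}-(\chi_{\pm}')^{2}+1\right)d\theta.
\label{eq:schwarzian}
\end{equation}
\end{thm}

The new part of this theorem is the formula for $f_{1}$, which reduces to
\eqref{eq:prediction} when $V=G=0$. The coefficient $f_{0}$ is the constant term studied in
\cite{wz,cj,jw} and the expression \eqref{eq:schwarzian} for the trace is obtained as in
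\cite[Section 5]{ew}.

When $V=0$ we have $\gamma(\theta)=\phi(e^{i\theta})$, where $\phi$ is a conformal map from
$\{|z|>1\}$ to the exterior of $\Gamma$, fixing $\infty$. Denote by $\Gamma_{s}$ the level
curve $\phi(\{|z|=e^{s}\})$. It is defined for $s\geq0$, and also for small negative $s$ if
$\Gamma$ is real-analytic.

\begin{cor}
\label{cor:level}Fix $\beta$, assume that $V=0$ and let $m$ be either the arc length measure
or the neutral measure. Set $F(\Gamma):=\lim_{N\rightarrow\infty}\log R_{N}$. Then
\[
\log R_{N}=F(\Gamma)+\frac{\alpha-1}{2N}\,\frac{d}{ds}\Big|_{s=0^{+}}F(\Gamma_{s})+O(N^{-2}).
\]
The term of order $1/N$ vanishes only if $\beta=2$ or $\Gamma$ is a circle.
\end{cor}

In other words, the first correction has the same effect as moving $\Gamma$ to the level
curve with $s=(\alpha-1)/2N$. For the neutral measure this is the displacement law proposed
in \cite[formula 4.3]{ew}. The corollary also shows that the exact rate of convergence in
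\cite{cj} is $1/N$, apart from the two exceptional cases.

\subsubsection{Real-analytic curves}

\begin{thm}
\label{thm:analytic}Fix $\beta$ and assume that $V=0$ and that $\Gamma$ and $G$ are
real-analytic. Then there are real numbers $c_{k}$ and a constant $C$ such that
\[
\Big|R_{N}-\sum_{k=0}^{r-1}\frac{c_{k}}{N^{k}}\Big|\leq\frac{C^{r+1}r!}{N^{r}}
\]
for all $r\geq1$ and $N\geq C$. In particular, taking $r=\lfloor N/C\rfloor$ gives an error
which is exponentially small in $N$.
\end{thm}

\subsubsection{Application to Fekete points}

Recall that a \emph{Fekete configuration} for $(\Gamma,V)$ is a point in $\Gamma^{N}$
realizing the maximum
\[
\log\Delta_{N}:=\max_{\Gamma^{N}}\Big(\sum_{i\neq j}\log|z_{i}-z_{j}|-N\sum_{i}V(z_{i})\Big).
\]

\begin{thm}
\label{thm:fekete}Set $G=-\log|\gamma'|$. Then, for any $r\geq2$,
\[
\log\Delta_{N}=-N^{2}I+N\log N+N\bar{G}+\frac{(G,\Lambda G)}{8\pi}
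+\frac{(\Lambda G,\Lambda G)}{16\pi N}+\sum_{k=2}^{r-1}\frac{f_{k}(0)}{N^{k}}+O(N^{-r}).
\]
Moreover, for any smooth real function $u$ on $\Gamma$ there are numbers $e_{k}(u)$ such that
\[
\sum_{i}u(z_{i})=N\int ud\mu+\frac{(u,\Lambda G)}{4\pi}
+\sum_{k=1}^{r-1}\frac{e_{k}(u)}{N^{k}}+O(N^{-r}),
\]
uniformly over all Fekete configurations $(z_{1},...,z_{N})$.
\end{thm}

\subsection{Comments on the proofs}

The reduction to the circular ensemble in Section \ref{sec:setup} is the one used in
\cite{jo88,cj,jw}. Theorem \ref{thm:main} is then proved by iterating loop equations,
starting from a rough concentration bound. On the real line this is a well-established
strategy. It goes back to \cite{jo98} and was used by Borot and Guionnet \cite{bg} and by
Borot, Guionnet and Kozlowski \cite{bgk} to obtain complete expansions, for analytic
interactions and fixed $\beta$. On closed curves, loop equations are used formally in
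\cite{wz}. Here we run the iteration in an algebra of polynomials in the Fourier modes of
the particles, where the temperature is treated as one more variable. This is what gives the
uniformity down to $\alpha=0$. The symmetry \eqref{eq:duality} is an instance of the duality
$\beta\leftrightarrow4/\beta$, familiar from the classical ensembles \cite{de} and invoked,
on the circle, in \cite{ew}.

The proof of Theorem \ref{thm:analytic} is independent of the loop equations. It is based on
Macdonald's product formula for the norms of Jack polynomials \cite{ma}, which was applied to
the moments of the circular ensembles by Jiang and Matsumoto \cite{jm}.

The assumptions on $\Gamma$ and $V$ exclude corners and edges, and we do not treat the
mean-field regime where $\beta N$ stays bounded.

\section{\label{sec:setup}Setup}

\subsection{Operators}

Let $\cH$ be the real Hilbert space of all real functions in $L^{2}(\T,d\theta)$ with mean
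value zero. A general function will be identified with its projection to $\cH$. The map
\[
u\mapsto\Big(\pi^{-1/2}\int_{\T}e^{ik\theta}u\,d\theta\Big)_{k\geq1}
\]
identifies $\cH$ with the space of square summable complex sequences, endowed with the real
scalar product $(x,y)=\re\sum x_{k}\bar{y}_{k}$ and the corresponding norm $|x|$. The
operator $D:=|\partial_{\theta}|$ then becomes multiplication by $k$. A real-linear operator
on $\cH$ is called \emph{smoothing} if its matrix entries decrease faster than any power of
the indices. Such an operator acts on all sequences of polynomial growth.

Denote by $S$ the operator on $\cH$ with kernel
$-\frac{1}{2\pi}\log|\gamma(\theta)-\gamma(\theta')|$. On the unit circle it equals
$S_{0}=(2D)^{-1}$. The kernel of $S-S_{0}$ is $-w/2\pi$, where
\[
w(\theta,\theta'):=\log\Big|\frac{\gamma(\theta)-\gamma(\theta')}{e^{i\theta}-e^{i\theta'}}\Big|,
\qquad w(\theta,\theta)=\log|\gamma'(\theta)|.
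\]
Since $\gamma$ is a smooth embedding, $w$ is smooth on $\T^{2}$. Hence
\[
K:=2D^{1/2}(S-S_{0})D^{1/2}
\]
is a symmetric smoothing operator.

\begin{lem}
\label{lem:positive}There is a constant $c>0$ such that $1+tK\geq c$ for all $t\in[0,1]$.
The operators $(1+tK)^{-1}-1$ are smoothing, uniformly in $t$. Moreover,
\begin{equation}
\Lambda=2D^{1/2}AD^{1/2},\qquad A:=(1+K)^{-1}.\label{eq:Lambda}
\end{equation}
\end{lem}

\begin{proof}
If $u\in\cH$ is smooth, then $Su$ is the restriction to $\Gamma$, modulo constants, of the
bounded function $U$ on $\C$ solving $-\Delta U=\gamma_{*}(ud\theta)$. By Green's formula,
$(u,Su)$ is the Dirichlet integral of $U$, which is positive unless $u=0$. Thus
$1+K=2D^{1/2}SD^{1/2}\geq0$. An element $x$ in the kernel of $1+K$ satisfies $x=-Kx$, so it
is smooth and hence zero. Since $K$ is compact, $1+K\geq c$ for some $c\in]0,1]$, and the
same bound follows for $1+tK$. The second statement follows from the identity
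\[
(1+tK)^{-1}-1=-tK+t^{2}K(1+tK)^{-1}K.
\]
In particular, $S$ is invertible on the smooth elements of $\cH$. Finally, the expression
for the Dirichlet integral of $U$ says that $(Su,\Lambda Su)=(u,Su)$, i.e. $\Lambda=S^{-1}$.
\end{proof}

\subsection{Reduction to the circle}

Given $(\theta_{1},...,\theta_{N})\in\T^{N}$, set
\[
x_{j}:=e^{i\theta_{j}},\qquad p_{k}:=\sum_{j}x_{j}^{k}\quad(k\in\Z),\qquad
Y:=(p_{k}/\sqrt{k})_{k\geq1}.
\]
Thus $Y=\pi^{1/2}D^{-1/2}\nu$, where $\nu:=\sum_{j}\delta_{\theta_{j}}-Nd\theta/2\pi$. Consider
\begin{equation}
Q:=\iint w\,d\nu d\nu+\int Gd\nu=-(Y,KY)+2(v,Y),\qquad v:=(4\pi)^{-1/2}D^{1/2}G.\label{eq:Q}
\end{equation}
The regularity of $V$ means that $V=2\bar{w}+b$, where $\bar{w}(\theta)$ is the mean value
of $w(\theta,\cdot)$ and $b$ is a constant. It follows that $I-b$ is the mean value of $w$
on $\T^{2}$ and hence that
$\sum_{i,j}w(\theta_{i},\theta_{j})-N\sum_{i}V(\theta_{i})=\iint w\,d\nu d\nu-N^{2}I$.
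Setting $z_{i}=\gamma(\theta_{i})$ we get
\begin{equation}
\sum_{i\neq j}\log|z_{i}-z_{j}|+\sum_{i}\left(-NV+\log|\gamma'|+G\right)(\theta_{i})
=H_{1}-N^{2}I+N\bar{G},\label{eq:hamiltonian}
\end{equation}
where
\[
H_{t}:=\sum_{i\neq j}\log|x_{i}-x_{j}|+tQ,\qquad t\in[0,1].
\]
Denote by $\E_{N,t}$ the expectation with respect to the probability measure on $\T^{N}$
whose density is proportional to $e^{H_{t}/\alpha}$. For $t=0$ this is the circular
$\beta$-ensemble. By \eqref{eq:m}, \eqref{eq:def R}, \eqref{eq:hamiltonian} and Dyson's
integral,
\begin{equation}
R_{N}=\E_{N,0}(e^{Q/\alpha}),\qquad\alpha\log R_{N}=\int_{0}^{1}\E_{N,t}(Q)dt.\label{eq:interpolation}
\end{equation}

\subsection{Polynomials in the Fourier modes}

We will also view the $p_{k}$, for $k\in\Z\setminus\{0\}$, as independent variables and
write $\partial_{k}:=\partial/\partial p_{k}$. Denote by $\cP_{d}$ the space of all
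expressions
\[
P=\sum_{a+n\leq d}\alpha^{a}\sum_{k_{1},...,k_{n}\neq0}c_{a,n}(k_{1},...,k_{n})\,
p_{k_{1}}\cdots p_{k_{n}},
\]
where the complex coefficients $c_{a,n}$ are symmetric, independent of $\alpha$ and $N$, and
decrease faster than any power of $|k_{1}|+\cdots+|k_{n}|$. Note that $\alpha$ contributes
to the degree. A subset of $\cP_{d}$ is \emph{bounded} if the decay of the coefficients is
uniform. The union of the spaces $\cP_{d}$ is an algebra, denoted by $\cP$. Since $G$ is
affine in $\alpha$, we have $Q\in\cP_{2}$. A family $(P_{k})_{k\neq0}$ in $\cP_{d}$ will be
called \emph{rapidly decreasing} if $\{|k|^{s}P_{k}\}_{k\neq0}$ is bounded for every $s$.

As $|p_{k}|\leq N$ on $\T^{N}$, any element of $\cP$ defines a smooth function on $\T^{N}$,
which may be differentiated term by term.

\section{The complete expansion}

In this section we prove Theorem \ref{thm:main}. We may assume that $\epsilon\leq1/3$ and we
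set
\[
L:=N^{1-\epsilon},\qquad\eta:=\alpha-1.
\]
All estimates are for $N$ sufficiently large and they are uniform for $0<\alpha\leq L$ and
$t\in[0,1]$.

\subsection{A rough bound}

\begin{lem}
\label{lem:rough}We have $\E_{N,t}(P)=O(L^{d})$, uniformly for $P$ in a bounded subset of
$\cP_{d}$.
\end{lem}

\begin{proof}
Set $\rho=e^{-1/N}$. If $|x|=|x'|=1$, then $|x-\rho x'|^{2}\geq\rho|x-x'|^{2}$. Hence,
\[
\sum_{i\neq j}\log|x_{i}-x_{j}|\leq\sum_{i,j}\log|x_{i}-\rho x_{j}|-N\log(1-\rho)+\frac{N}{2}
=-\sum_{k\geq1}\rho^{k}|Y_{k}|^{2}+O(N\log N).
\]
Let $Y'$ be the truncation of $Y$ to the indices $k\leq\sqrt{N}$. For these indices
$\rho^{k}\geq1-N^{-1/2}$. Since $|p_{k}|\leq N$ and the coefficients of $Q$ decrease rapidly,
replacing $Y$ by $Y'$ in \eqref{eq:Q} changes $Q$ by $O(1)$. Moreover, $|v|=O(L)$ and
$N\log N=O(L^{2})$. Lemma \ref{lem:positive} thus gives
\begin{equation}
H_{t}\leq-\frac{c}{2}|Y'|^{2}+O(L^{2}).\label{eq:upper H}
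\end{equation}
On the other hand, with respect to the uniform probability measure on $\T^{N}$ the functions
$\log|x_{i}-x_{j}|$ and $p_{k}$ ($k\neq0$) have mean value zero, while the mean value of
$p_{k}p_{l}$ is $N\delta_{k+l,0}$. So the mean value of $H_{t}$ is $O(N)$. By Jensen's
inequality the mean value of $e^{H_{t}/\alpha}$ is at least $e^{-O(N)/\alpha}$. Consequently,
there is a constant $C$ such that the event $|Y'|>CL$ has probability at most
$e^{-L^{2}/\alpha}\leq e^{-L}$ under $\E_{N,t}$.

On this event we use the trivial bound $P=O(N^{d})$. On its complement
$|p_{k}|\leq CL|k|^{1/2}$ when $0<|k|\leq\sqrt{N}$, while $|p_{k}|\leq N\leq k^{2}$ when
$|k|>\sqrt{N}$. Since $\alpha\leq L$, this gives $P=O(L^{d})$ there.
\end{proof}

\subsection{The loop equations}

For $k\neq0$ introduce the operators
\[
S_{k}:=p_{k}-\alpha|k|\partial_{-k},\qquad
X_{k}:=\sgn(k)\sum_{l\neq0,-k}l\,p_{k+l}\partial_{l},\qquad
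T_{k}:=\sum_{0<l/k<1}p_{l}p_{k-l}+\alpha X_{k}
\]
and
\begin{align}
W_{k,t} & :=e^{-tQ/\alpha}\Big(S_{k}+\frac{1}{N}(\eta|k|p_{k}+T_{k})\Big)e^{tQ/\alpha}\label{eq:W}\\
 & \;=\xi_{k}-\alpha|k|\partial_{-k}+\frac{1}{N}\big(\eta|k|p_{k}+T_{k}+t(X_{k}Q)\big),\nonumber
\end{align}
where $\xi_{k}:=p_{k}-t|k|\partial_{-k}Q$. The second expression for $W_{k,t}$ is polynomial
in $\alpha$.

\begin{lem}
\label{lem:loop}For any $P\in\cP$ and $k\neq0$ we have $\E_{N,t}(W_{k,t}P)=0$.
\end{lem}

\begin{proof}
By complex conjugation we may assume that $k>0$. Consider the complex vector field
$\mathcal{V}:=-i\sum_{j}x_{j}^{k}\partial/\partial\theta_{j}$ on $\T^{N}$. Its divergence is
$kp_{k}$ and $\mathcal{V}p_{l}=lp_{k+l}$. Since $p_{0}=N$, it acts on functions of the
variables $p_{l}$ as $-Nk\partial_{-k}+X_{k}$. Furthermore,
\begin{equation}
\mathcal{V}H_{0}=\frac{1}{2}\sum_{i\neq j}(x_{i}^{k}-x_{j}^{k})\frac{x_{i}+x_{j}}{x_{i}-x_{j}}
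=(N-k)p_{k}+\sum_{0<l<k}p_{l}p_{k-l}.\label{eq:VH}
\end{equation}
The function $e^{H_{0}/\alpha}$ is absolutely continuous in each variable, so we may integrate
by parts. For a smooth function $\Phi$ this gives
\[
\E_{N,0}\big((\alpha kp_{k}+\mathcal{V}H_{0})\Phi+\alpha\mathcal{V}\Phi\big)=0.
\]
Now take $\Phi=Pe^{tQ/\alpha}$ and divide by $N$.
\end{proof}

The next lemma is the algebraic step of the iteration.

\begin{lem}
\label{lem:step}There are linear maps $\ell_{t}:\cP_{d}\rightarrow\C[\alpha]$ and
$\mathcal{T}_{t}:\cP_{d}\rightarrow\cP_{d+1}$, independent of $N$, such that for any
$P\in\cP_{d}$ the polynomial $\ell_{t}(P)$ has degree at most $d$ and
\begin{equation}
P=\ell_{t}(P)+\frac{1}{N}\mathcal{T}_{t}P+\sum_{k\neq0}W_{k,t}P_{k}\label{eq:step}
\end{equation}
for a rapidly decreasing family $(P_{k})$. These maps depend continuously on $t$ and preserve
bounded sets, uniformly in $t$.
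\end{lem}

\begin{proof}
By \eqref{eq:Q}, for $k>0$,
\[
\xi_{k}=\sqrt{k}\,\big((1+tK)Y-tv\big)_{k},
\]
and $\xi_{-k}$ is given by the conjugate expression. The sequence $v$ is rapidly decreasing
and affine in $\alpha$. Hence, by Lemma \ref{lem:positive}, the affine change of variables
$p\mapsto\xi$ and its inverse preserve $\cP_{d}$. Expanding $P$ in the variables $\xi_{k}$,
with symmetric coefficients, and singling out the first factor of each non-constant monomial,
we get
\[
P=P^{0}+\sum_{k\neq0}\xi_{k}P_{k}.
\]
Here $P^{0}$ is a polynomial in $\alpha$ of degree at most $d$ and $(P_{k})$ is a rapidly
decreasing family in $\cP_{d-1}$. By \eqref{eq:W} this means that
\[
P=P^{0}+P'+\frac{1}{N}P''+\sum_{k\neq0}W_{k,t}P_{k},
\]
where
\[
P':=\alpha\sum_{k\neq0}|k|\partial_{-k}P_{k},\qquad
P'':=-\sum_{k\neq0}\big(\eta|k|p_{k}+T_{k}+t(X_{k}Q)\big)P_{k}.
\]
The coefficients of $P'$ and $P''$ are obtained from those of $(P_{k})$ and $Q$ by the
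following operations: taking products, multiplying by an index, contracting two indices,
replacing two indices by their sum, and splitting an index $k$ into two indices of the same
sign with sum $k$. Each of them preserves rapid decrease. Counting degrees gives
$P'\in\cP_{d-1}$ and $P''\in\cP_{d+1}$. We conclude by induction on $d$, applied to $P'$.
The uniformity and continuity in $t$ follow from the corresponding properties of
$(1+tK)^{-1}$.
\end{proof}

\subsection{Proof of the expansion in Theorem \ref{thm:main}}

\begin{prop}
\label{prop:expansion}For any $P\in\cP_{d}$ and $r\geq1$,
\[
\E_{N,t}(P)=\sum_{k=0}^{r-1}\frac{\ell_{t}(\mathcal{T}_{t}^{k}P)}{N^{k}}
+O\left(\frac{(1+\alpha)^{r+d}}{N^{r}}\right).
\]
\end{prop}

\begin{proof}
By Lemmas \ref{lem:loop} and \ref{lem:step},
$\E_{N,t}(P)=\ell_{t}(P)+N^{-1}\E_{N,t}(\mathcal{T}_{t}P)$. Iterating $n$ times leaves the
remainder $N^{-n}\E_{N,t}(\mathcal{T}_{t}^{n}P)$. By Lemma \ref{lem:rough} it is
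$O(N^{-n}L^{d+n})=O(N^{d-\epsilon n})$. Choose $n\geq r$ such that $\epsilon n\geq d+r$. The
terms with $r\leq k<n$ are $O((1+\alpha)^{k+d}N^{-k})$. Since $1+\alpha\leq2N$ they may be
absorbed in the error term.
\end{proof}

Applying the proposition to $Q\in\cP_{2}$ and using \eqref{eq:interpolation} proves the
expansion in Theorem \ref{thm:main}, with
\[
f_{k}(\alpha):=\int_{0}^{1}\ell_{t}(\mathcal{T}_{t}^{k}Q)dt.
\]

\begin{rem}
\label{rem:unique}Fix the values of $\alpha$ and $t$ and view $1/N$ as a formal variable.
Taking the asymptotic series of $\E_{N,t}(P)$ defines a linear functional $\widehat{\E}_{t}$
on $\cP$, with values in $\C[[1/N]]$. It satisfies
\begin{equation}
\widehat{\E}_{t}(1)=1,\qquad\widehat{\E}_{t}\Big(\sum_{k\neq0}W_{k,t}P_{k}\Big)=0\label{eq:formal}
\end{equation}
for all rapidly decreasing families $(P_{k})$. Conversely, iterating \eqref{eq:step} shows
that any linear functional satisfying \eqref{eq:formal} modulo $N^{-r}$ coincides with
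$\widehat{\E}_{t}$ modulo $N^{-r}$.
\end{rem}

\subsection{Duality}

Assume that $G=(\alpha-1)G_{1}$ and consider the substitution
\[
\alpha^{*}=1/\alpha,\qquad N^{*}=-N/\alpha,\qquad p_{k}^{*}=-p_{k}/\alpha,
\]
where $1/N$ is a formal variable. We mark with a star the objects obtained from these data.
Then $\eta^{*}=-\eta/\alpha$, $G^{*}=-G/\alpha$ and $\partial_{k}^{*}=-\alpha\partial_{k}$.
It follows that $X_{k}^{*}=X_{k}$ and
\[
Q^{*}=\alpha^{-2}Q,\qquad T_{k}^{*}=\alpha^{-2}T_{k},\qquad\xi_{k}^{*}=-\xi_{k}/\alpha,
\qquad W_{k,t}^{*}=-W_{k,t}/\alpha.
\]
The equations \eqref{eq:formal} are thus invariant. By Remark \ref{rem:unique},
$\widehat{\E}_{t}^{*}(Q^{*})=\alpha^{-2}\widehat{\E}_{t}(Q)$. Integrating over $t$ gives
\[
\sum_{k}f_{k}(1/\alpha)(-\alpha/N)^{k}=\alpha^{-2}\sum_{k}f_{k}(\alpha)N^{-k},
\]
which is \eqref{eq:duality}. This concludes the proof of Theorem \ref{thm:main}.

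\section{The first two coefficients}

In this section $\alpha>0$ is fixed. Instead of running the recursion we will write down a
solution to \eqref{eq:formal} modulo $N^{-2}$.

\subsection{Gaussian identities}

Denote by $\E$ the expectation under which the $Y_{k}$, $k\geq1$, are independent centered
complex Gaussian variables, invariant under rotations, with $\E|Y_{k}|^{2}=\alpha$. As before,
$p_{k}=\sqrt{k}Y_{k}$ and $p_{-k}=\bar{p}_{k}$. We will apply $\E$ to functions of the form
$\Phi=Pe^{tQ/\alpha}$ with $P\in\cP$. By Lemma \ref{lem:positive}, $e^{tQ/\alpha}$ is in
$L^{q}$ for some $q>1$, while $P$ has finite moments of all orders. Together with the rapid
decrease of the coefficients this justifies the termwise integrations by parts below. Set
\[
\Box:=\alpha\sum_{k\geq1}k^{2}\partial_{k}\partial_{-k}.
\]

\begin{lem}
\label{lem:gauss}For any $k\neq0$,
\[
\E(S_{k}\Phi)=0,\qquad\E(T_{k}\Phi)=0,\qquad\E(\Box S_{k}\Phi)=|k|\E(p_{k}\Phi).
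\]
\end{lem}

\begin{proof}
The first identity is Gaussian integration by parts. For the second one we may assume that
$k>0$. Since $\partial_{l}p_{k+l}=0$, the first identity gives
\[
\E(\alpha l\,p_{k+l}\partial_{l}\Phi)=\sgn(l)\,\E(p_{-l}p_{k+l}\Phi),\qquad l\neq0,-k.
\]
The left hand side is absolutely summable over $l$, with sum $\E(\alpha X_{k}\Phi)$. The terms
with indices $l>0$ and $-k-l$ cancel in pairs. The remaining terms, $-k<l<0$, add up to
$-\sum_{0<j<k}\E(p_{j}p_{k-j}\Phi)$, as desired. Finally, the commutator $[\Box,S_{k}]$
equals $\alpha k^{2}\partial_{-k}$, so the third identity follows from the first one.
\end{proof}

\subsection{Proof of Theorem \ref{thm:explicit}}

By the previous lemma,
\[
\E\Big(\big(1-\frac{\eta}{N}\Box\big)\big(S_{k}+\frac{1}{N}(\eta|k|p_{k}+T_{k})\big)\Phi\Big)
\equiv0\mod N^{-2}.
\]
Hence the functional
\[
P\mapsto\frac{\E\big((1-\frac{\eta}{N}\Box)(Pe^{tQ/\alpha})\big)}
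{\E\big((1-\frac{\eta}{N}\Box)e^{tQ/\alpha}\big)}
\]
satisfies \eqref{eq:formal} modulo $N^{-2}$. By Remark \ref{rem:unique} it coincides with
$\widehat{\E}_{t}$ modulo $N^{-2}$. Its value at $Q$ is $\alpha$ times the logarithmic
derivative of the denominator with respect to $t$. Integrating over $t$ thus yields
\[
f_{0}=\alpha\log\E(e^{Q/\alpha}),\qquad
f_{1}=-\eta\alpha\frac{\E(\Box e^{Q/\alpha})}{\E(e^{Q/\alpha})}.
\]
Completing the square in \eqref{eq:Q} gives
\begin{equation}
f_{0}=\frac{\alpha}{2}\log\det A+(v,Av).\label{eq:f0}
\end{equation}
It also shows that, under the Gaussian measure weighted by $e^{Q/\alpha}$, the vector $Y$ has
mean $y:=Av$ and real covariance $\frac{\alpha}{2}A$. Integrating by parts twice,
\[
\alpha\E(\Box\Phi)=\sum_{k\geq1}k\,\E\big((|Y_{k}|^{2}-\alpha)\Phi\big).
\]
As a consequence,
\begin{equation}
f_{1}=-\eta\Big(\frac{\alpha}{2}\Tr\big(D(A-1)\big)+(y,Dy)\Big).\label{eq:f1}
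\end{equation}
By \eqref{eq:Lambda} and \eqref{eq:Q} we have $\det A=\det(\Lambda\Lambda_{0}^{-1})$ and
\[
\Tr\big(D(A-1)\big)=\frac{1}{2}\Tr(\Lambda-\Lambda_{0}),\qquad
(v,Av)=\frac{(G,\Lambda G)}{8\pi},\qquad D^{1/2}y=\frac{\Lambda G}{4\sqrt{\pi}}.
\]
This proves the formulae for $f_{0}$ and $f_{1}$.

For completeness we also verify \eqref{eq:schwarzian}, following \cite{ew}. By the conformal
invariance of the Dirichlet integral,
\[
(u,\Lambda u)=-\frac{1}{\pi}\sum_{\pm}\iint\log|e^{i\chi_{\pm}(\theta)}-e^{i\chi_{\pm}(\theta')}|
\,u'(\theta)u'(\theta')\,d\theta d\theta'.
\]
Thus $\Lambda-\Lambda_{0}$ has the smooth kernel
\[
-\frac{1}{\pi}\sum_{\pm}\partial_{\theta}\partial_{\theta'}
\log\Big|\frac{e^{i\chi_{\pm}(\theta)}-e^{i\chi_{\pm}(\theta')}}{e^{i\theta}-e^{i\theta'}}\Big|.
\]
A Taylor expansion shows that on the diagonal the term corresponding to $\chi=\chi_{\pm}$
equals
\[
-\frac{1}{6\pi}\left(\Big(\frac{\chi''}{\chi'}\Big)'-\frac{1}{2}\Big(\frac{\chi''}{\chi'}\Big)^{2}
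+\frac{(\chi')^{2}-1}{2}\right).
\]
Integrating over $\T$ concludes the proof.

\subsection{\label{subsec:level}The case $V=0$ (proof of Corollary \ref{cor:level})}

When $V=0$ the function $w$ is the real part of the boundary value of
\[
\log\frac{\phi(z)-\phi(z')}{z-z'}=\text{const}-\sum_{k,l\geq1}\frac{B_{kl}}{\sqrt{kl}}z^{-k}z'^{-l},
\]
where $B=(B_{kl})$ is the Grunsky matrix of $\phi$. By \eqref{eq:Q} this means that
\begin{equation}
Kx=B\bar{x}.\label{eq:grunsky}
\end{equation}
The level curve $\Gamma_{s}$ corresponds to the map $z\mapsto\phi(e^{s}z)$. For the two
measures in question $G$ is a constant multiple of $\log|\phi'|$, which is harmonic and
bounded on $\{|z|>1\}$. Hence the data attached to $\Gamma_{s}$ are
\[
K_{s}=e^{-sD}Ke^{-sD},\qquad v_{s}=e^{-sD}v.
\]
Differentiating \eqref{eq:f0} at $s=0$, using that $KA=1-A$ and $Ky=v-y$, gives
\[
\alpha\frac{d}{ds}F(\Gamma_{s})=\alpha\Tr(DKA)-2(v,Dy)+2(Ky,Dy)
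=-\alpha\Tr\big(D(A-1)\big)-2(y,Dy).
\]
Comparing with \eqref{eq:f1} proves the formula in the corollary.

Next, by \eqref{eq:grunsky}, $K$ anti-commutes with multiplication by $i$ on the space of
complex sequences. Its spectrum is therefore symmetric and Lemma \ref{lem:positive} gives
$\|K\|<1$. We may thus write $A-1=(K^{2}-K)(1-K^{2})^{-1}$. The operator $DK(1-K^{2})^{-1}$ is
anti-linear, so its real trace vanishes. Hence,
\[
\Tr\big(D(A-1)\big)=\Tr\big(DK^{2}(1-K^{2})^{-1}\big),
\]
which is positive unless $K=0$. In the latter case $\phi$ is affine, i.e. $\Gamma$ is a
circle. Since $(y,Dy)\geq0$, the last statement of the corollary follows from \eqref{eq:f1}.

\section{Real-analytic curves and Jack polynomials}

In this section we prove Theorem \ref{thm:analytic}. Thus $V=0$ and $\alpha>0$ is fixed.

\subsection{Macdonald's norm formula}

We identify a partition $\lambda$ with its set of boxes $(i,j)$, $1\leq j\leq\lambda_{i}$,
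and denote by $|\lambda|$ the number of boxes. Set $\zeta_{k}:=p_{k}/\sqrt{\alpha k}$. The
ring of symmetric functions is the polynomial ring in $\zeta_{1},\zeta_{2},...$, where
$\zeta_{k}$ has degree $k$. Macdonald's scalar product with parameter $\alpha$ is the one for
which the monomials $\prod_{k}\zeta_{k}^{n_{k}}/\sqrt{n_{k}!}$ are orthonormal. In other
words, it is the $L^{2}$-product for the Gaussian expectation $\E$ of the previous section.

We will use the following facts from \cite[Chapter VI, Section 10]{ma} (see also \cite{jm}).
The normalized Jack functions $J_{\lambda}$ form an orthonormal basis and $J_{\lambda}$ is
homogeneous of degree $|\lambda|$. Moreover,
\begin{equation}
\E_{N,0}(J_{\lambda}\overline{J_{\lambda'}})=\delta_{\lambda\lambda'}\,n_{\lambda}(N),\qquad
n_{\lambda}(N)=\prod_{(i,j)\in\lambda}\Big(1-\frac{\alpha-1}{N-i+\alpha j}\Big),\label{eq:macdonald}
\end{equation}
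for any two partitions $\lambda,\lambda'$ with at most $N$ rows. If $\lambda$ has more than
$N$ rows, then $J_{\lambda}$ vanishes on $\T^{N}$ and we set $n_{\lambda}(N):=0$.

Denote by $\sum_{k}h_{k}(\lambda)N^{-k}$ the expansion at $N=\infty$ of the rational function
in \eqref{eq:macdonald} and set
\[
C_{0}:=4(\alpha+1),\qquad\tau_{N}:=\frac{1+\alpha^{-1}+\log N}{N}.
\]

\begin{lem}
\label{lem:jack}For all $\lambda$ and all $N,r\geq1$ we have
$|h_{k}(\lambda)|\leq e\,(C_{0}|\lambda|/2)^{k}$ and
\[
\Big|n_{\lambda}(N)-\sum_{k<r}\frac{h_{k}(\lambda)}{N^{k}}\Big|
\leq7\Big(\frac{C_{0}|\lambda|}{N}\Big)^{r}e^{\tau_{N}|\lambda|}.
\]
\end{lem}

\begin{proof}
We may assume that $n:=|\lambda|\geq1$. First, we claim that
$0\leq n_{\lambda}(N)\leq e^{\tau_{N}n}$. Indeed, when $i\leq N$ the corresponding factor in
\eqref{eq:macdonald} is positive and at most $\exp(1/(N-i+\alpha))$. The numbers
$1/(N-i+\alpha)$ increase with $i$. Hence their mean value over any column of $\lambda$ is at
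most their mean value over $1\leq i\leq N$, which is at most $\tau_{N}$.

Next, view the product as a function of the complex variable $z=1/N$. On the disc
$|z|\leq2/(C_{0}n)$ we have $|(\alpha j-i)z|\leq1/2$ and $|(\alpha-1)z|\leq1/2n$. So each
factor has modulus at most $1+1/n$ and the product is bounded by $e$. The Cauchy estimates
give the bound on $h_{k}$.

Finally, set $x=C_{0}n/N$, so that $|h_{k}(\lambda)|N^{-k}\leq e(x/2)^{k}$. If $x\leq1$, then
$\lambda$ has fewer than $N$ rows and the remainder is at most
$e\sum_{k\geq r}(x/2)^{k}\leq2ex^{r}$. If $x>1$, then it is at most
$e^{\tau_{N}n}+e\sum_{k<r}(x/2)^{k}\leq(e^{\tau_{N}n}+2e)x^{r}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:analytic}}

By \eqref{eq:Q} and \eqref{eq:grunsky} we can factorize $e^{Q/\alpha}=|\Psi|^{2}$, where
\[
\Psi(\zeta):=\exp\Big(-\frac{1}{2}\sum_{k,l}\bar{B}_{kl}\zeta_{k}\zeta_{l}
+\alpha^{-1/2}\sum_{k}\bar{v}_{k}\zeta_{k}\Big).
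\]
Expand $\Psi=\sum_{\lambda}\psi_{\lambda}J_{\lambda}$, degree by degree. The coefficients
$\psi_{\lambda}$ do not depend on $N$. For fixed $N$ the exponent is an absolutely convergent
power series in $(x_{1},...,x_{N})$ on the closed unit polydisc. Hence the expansion of
$\Psi$ into homogeneous parts converges uniformly on $\T^{N}$. Combining
\eqref{eq:interpolation} and \eqref{eq:macdonald} gives the exact formula
\begin{equation}
R_{N}=\sum_{\lambda}|\psi_{\lambda}|^{2}n_{\lambda}(N).\label{eq:exact}
\end{equation}

Since $\Gamma$ is real-analytic, $\phi$ extends to a univalent map on a neighborhood of
$\{|z|\geq1\}$, so $B_{kl}$ decreases exponentially with $k+l$. Likewise, $v_{k}$ decreases
exponentially. Accordingly, for a sufficiently small $\tau>0$ the operator
$K_{-\tau}=e^{\tau D}Ke^{\tau D}$ is smoothing, the sequence $v_{-\tau}=e^{\tau D}v$ is
rapidly decreasing and, by continuity, $1+K_{-\tau}\geq c/2$. It follows that
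\[
M:=\sum_{\lambda}e^{2\tau|\lambda|}|\psi_{\lambda}|^{2}=\E\,|\Psi(e^{\tau D}\zeta)|^{2}<\infty.
\]
Indeed, the middle identity is Parseval's formula, applied first in finitely many variables
$\zeta_{k}$, and the Gaussian integral is computed as in \eqref{eq:f0}.

By Lemma \ref{lem:jack} the series $c_{k}:=\sum_{\lambda}|\psi_{\lambda}|^{2}h_{k}(\lambda)$
converge absolutely. Take $N$ so large that $\tau_{N}\leq\tau$. Using \eqref{eq:exact},
Lemma \ref{lem:jack} and the inequality $|\lambda|^{r}\leq r!\tau^{-r}e^{\tau|\lambda|}$, we get
\[
\Big|R_{N}-\sum_{k<r}\frac{c_{k}}{N^{k}}\Big|\leq7M\,r!\Big(\frac{C_{0}}{\tau N}\Big)^{r},
\]
which proves the estimate in the theorem. The last statement follows from Stirling's formula.

\section{Application to Fekete points}

In this section we prove Theorem \ref{thm:fekete}. Take $G_{0}=-\log|\gamma'|$ and
$G_{1}=0$, which means that $dm=d\theta$.

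\subsection{The discriminant}

Fix $N$ and let $\alpha\rightarrow0$. Since the $L^{q}$-norms of a continuous function on
$\T^{N}$ converge to its sup-norm, $\alpha\log Z_{N}\rightarrow\log\Delta_{N}$. Moreover, by
Stirling's formula,
\[
\alpha\log\frac{\Gamma(1+N/\alpha)}{\Gamma(1+1/\alpha)^{N}}\rightarrow N\log N.
\]
Hence, by \eqref{eq:def R},
\[
\lim_{\alpha\rightarrow0}\alpha\log R_{N}=\log\Delta_{N}+N^{2}I-N\log N-N\bar{G}.
\]
The error term in Theorem \ref{thm:main} is uniform as $\alpha\rightarrow0$, so we may pass
to the limit in the expansion. The values $f_{0}(0)$ and $f_{1}(0)$ are given by
Theorem \ref{thm:explicit}.

\subsection{The distribution of the points}

By \eqref{eq:hamiltonian}, a Fekete configuration is a maximum point of $H_{1}$. We claim
that evaluation at such a point has the two properties of $\E_{N,1}$ used in the proof of
Proposition \ref{prop:expansion}, with $\alpha=0$ and $\epsilon=1/3$.

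First, the maximum of $H_{1}$ is at least its mean value, which is $O(N)$. Thus
\eqref{eq:upper H} gives $|Y'|=O(L)$ and the bound in Lemma \ref{lem:rough} follows as
before. Secondly, the points of the configuration are distinct and $\mathcal{V}H_{1}$
vanishes there. By \eqref{eq:VH}, for $\alpha=0$ and $k>0$ the operator $W_{k,1}$ is
multiplication by $N^{-1}\mathcal{V}H_{1}$, and $W_{-k,1}$ is multiplication by its conjugate.
So the conclusion of Lemma \ref{lem:loop} holds as well.

Proposition \ref{prop:expansion} therefore applies, with constants independent of the Fekete
configuration. Take
\[
P:=\int ud\nu=\pi^{-1/2}(D^{1/2}u,Y)\in\cP_{1}.
\]
Then $\ell_{1}(P)$ is the value of $P$ at $\xi=0$, i.e. at $Y=y$. It equals
\[
\pi^{-1/2}(u,D^{1/2}y)=\frac{(u,\Lambda G)}{4\pi},
\]
which concludes the proof.

\end{document}
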